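\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}

\title{Lonely edges of cubic graphs via trees of $K_4$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge is lonely if exactly one perfect matching contains it. Goedgebeur, Mattiolo, Mazzuoccolo, Renders and Wolf showed that a $3$-connected cubic graph has at most six lonely edges, and determined all such graphs with at least three. We give a short proof of this classification. First, we write the graph as a tree of edge-colored copies of $K_4$. Then, we show that its lonely edges can be read directly from the tree. If the tree is a path, their number is given by a closed formula. Otherwise there are at most three, with equality for exactly four graphs. The proof uses no computer search, and its only input from matching theory is Kotzig's theorem on unique perfect matchings. We end with an application to graphs with one or two lonely edges.
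\end{abstract}

\section{Introduction}

By the theorems of Petersen~\cite{Pe} and Sch\"onberger~\cite{Sc}, a bridgeless cubic graph has a perfect matching through any prescribed edge. It is natural to ask when that matching is unique. Following~\cite{GMMRW}, an edge is \emph{lonely} if exactly one perfect matching contains it, and $l(G)$ counts the lonely edges of $G$. We write $\U$ for the class of $3$-connected cubic graphs with $l(G)\geq1$, and $\U_k$ for the class of those with $l(G)=k$.

Esperet, Kr\'al', \v{S}koda and \v{S}krekovski~\cite[Lemma~19]{EKSS} proved that all members of $\U$ are Klee-graphs (see Definition~\ref{def:Klee}, and also~\cite{WYZ}). Starting from this fact, Goedgebeur, Mattiolo, Mazzuoccolo, Renders and Wolf~\cite{GMMRW} proved that $l(G)\leq6$ on $\U$ and determined $\U_3$, $\U_4$, $\U_5$ and $\U_6$. They track the lonely edges lost when a vertex is expanded into a triangle. The smallest graphs are found by computer, and larger ones are handled by direct checks and a list of excluded patterns. Narayana, Mattiolo, Gohokar and Kothari~\cite{NMGK} gave a second proof, which extends to $r$-graphs. It rests on the dependence relation of Carvalho, Lucchesi and Murty and on bounds for the distance between classes of lonely edges. More recently, Qian and Li~\cite{QL} used the classification to describe $\U_2$ recursively.

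In this paper, we derive the classification from one criterion, Lemma~\ref{lem:criterion}, which lists the lonely edges of every Klee-graph in terms of a tree. The tree itself is well known: Klee-graphs are dual to stacked triangulations, and Jim\'enez and Kiwi~\cite{JK} used a rooted, labeled version of it to bound their number of perfect matchings. Our contribution is the criterion, which is stated in terms of colors given to the \emph{angles} of the tree, and the count that follows from it.

In Section~\ref{sec:Klee}, we reprove the reduction to Klee-graphs, so that nothing below depends on the papers just discussed. In Section~\ref{sec:main}, we prove the criterion and deduce the classification of~\cite{GMMRW}, see Corollary~\ref{cor:56} and Theorems~\ref{thm:U4} and~\ref{thm:U3}. We also recover the result of~\cite{GMMRW} on $\U_1$ and $\U_2$, see Theorem~\ref{thm:U12}.

\section{Reduction to Klee-graphs}\label{sec:Klee}

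For $A\subseteq V(G)$, let $\partial A$ be the set of edges with exactly one end in $A$. Recall that a cubic graph on at least four vertices is $3$-connected if and only if it is $3$-edge-connected, and that it is then simple. \emph{Expanding} a vertex $v$ of a cubic graph $G$ means putting a triangle in its place, each vertex of the triangle receiving one of the edges at $v$. The result is denoted by $G^v$, and it is $3$-connected if $G$ is.

\begin{definition}\label{def:Klee}
A \emph{Klee-graph} is a graph obtained from $K_4$ by a possibly empty sequence of expansions.
\end{definition}

As in~\cite{EKSS}, the tool for the reduction is the following classical theorem.

\begin{theorem}[Kotzig~\cite{Ko}]\label{thm:Kotzig}
If a non-empty graph has exactly one perfect matching, then some edge of this matching is a bridge.
\end{theorem}

\begin{lemma}[\cite{EKSS}]\label{lem:Klee}
Every $G\in\U$ is a Klee-graph.
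\end{lemma}

\begin{proof}
We use induction on $|V(G)|$ and assume $G\neq K_4$. Let $e$ be a lonely edge, $M$ the perfect matching containing it, and $u$ an end of $e$. Call a set $A\subseteq V(G)\setminus\{u\}$ \emph{good} if $\partial A$ has three edges, exactly one of them in $M$. Since $V(G)\setminus\{u\}$ is good, we can choose a smallest good set $A$ with $|A|>1$. We show that $A$ induces a triangle.

Let $z$ be the vertex of $A$ that $M$ matches outside $A$, and put $A'=A\setminus\{z\}$. Then $M$ restricts to a perfect matching of $G[A']$. There is no other, since it would give a second perfect matching of $G$ containing $e$. By Theorem~\ref{thm:Kotzig}, $A'$ splits into two sets $X$ and $Y$ joined by a single edge $f$, and $f\in M$. The cut $\partial A'$ consists of at most two edges of $\partial A$ and at most two edges at $z$, none of them in $M$. Hence
\[
|\partial X|+|\partial Y|=|\partial A'|+2\leq6 .
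\]
By $3$-edge-connectivity both cuts have three edges, so $X$ and $Y$ are good. By minimality they are single vertices. Thus $|A|=|\partial A|=3$, and $A$ induces a triangle.

Contract this triangle to a vertex $v$. The resulting cubic graph $H$ is $3$-connected, because its cuts are cuts of $G$. It has the perfect matching $M\setminus\{f\}$, which contains $e$. Every perfect matching of $H$ extends to one of $G$ by adding an edge of the triangle, so $e$ is lonely in $H$. By induction $H$ is a Klee-graph, and so is $G=H^v$.
\end{proof}

\section{Lonely edges of Klee-graphs}\label{sec:main}

Color the edges of $K_4$ with $1,2,3$ so that two distinct edges have the same color exactly when they are disjoint. The vertices and edges of a tree will be called \emph{nodes} and \emph{links}.

\begin{definition}
A \emph{$K_4$-tree} is a tree $T$ together with a copy $Q_t$ of the colored $K_4$ for each node $t$, and a vertex $t_a$ of $Q_t$ for each link $a$ at $t$, different links receiving different vertices. The vertices $t_a$ are \emph{ports}. The other vertices, and the edges of $Q_t$ joining two of them, are \emph{free}.

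The graph $G(T)$ is obtained from the disjoint union of the $Q_t$ as follows. For each link $a=st$ in turn, delete $s_a$ and $t_a$ and, for each color, merge the two edges of that color which have just lost an end.
\end{definition}

See Figure~\ref{fig:bicorn} for an example. The graph $G(T)$ is cubic, its vertices are the free vertices, and its three color classes are perfect matchings. Each edge of each $Q_t$ is a \emph{piece} of exactly one edge of $G(T)$. In particular, free edges are themselves edges of $G(T)$.

Attaching a new leaf to $T$, using a free vertex $v$ as a port, turns $G(T)$ into $G(T)^v$. Every tree can be grown leaf by leaf, so \emph{the graphs $G(T)$ are exactly the Klee-graphs}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9,
  fr/.style={circle,fill,inner sep=1.7pt},
  po/.style={circle,draw,inner sep=1.7pt},
  lb/.style={fill=white,inner sep=1pt,font=\scriptsize}]
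\node[fr] (a1) at (0,1) {};   \node[fr] (a2) at (0,-1) {};
\node[fr] (a3) at (0.6,0) {}; \node[po] (p1) at (1.8,0) {};
\node[po] (q1) at (2.6,0) {}; \node[po] (q2) at (5,0) {};
\node[fr] (b1) at (3.8,1) {}; \node[fr] (b2) at (3.8,-1) {};
\node[po] (p2) at (5.8,0) {}; \node[fr] (c3) at (7,0) {};
\node[fr] (c1) at (7.6,1) {}; \node[fr] (c2) at (7.6,-1) {};
\draw (a1)--(a2) (c1)--(c2);
\draw (p1)--node[lb]{2}(a1) (p1)--node[lb]{3}(a2) (p1)--node[lb]{1}(a3);
\draw (q1)--node[lb]{2}(b1) (q1)--node[lb]{3}(b2);
\draw (q1)--node[lb,pos=0.28]{1}(q2);
\draw (q2)--node[lb]{3}(b1) (q2)--node[lb]{2}(b2);
\draw (p2)--node[lb]{3}(c1) (p2)--node[lb]{2}(c2) (p2)--node[lb]{1}(c3);
\draw[dashed] (a1)--(a3)--(a2) (b1)--(b2) (c1)--(c3)--(c2);
\draw[gray,line width=2pt] (p1)--(q1) (q2)--(p2);
\node at (8.6,0) {$\longrightarrow$};
\node[fr] (A1) at (9.6,1) {};  \node[fr] (A2) at (9.6,-1) {};
\node[fr] (A3) at (10.2,0) {}; \node[fr] (C3) at (12,0) {};
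\node[fr] (B1) at (11.1,1) {}; \node[fr] (B2) at (11.1,-1) {};
\node[fr] (C1) at (12.6,1) {}; \node[fr] (C2) at (12.6,-1) {};
\draw (A1)--(B1)--(C1)--(C2)--(B2)--(A2)--(A1) (A3)--(C3);
\draw[dashed] (A1)--(A3)--(A2) (B1)--(B2) (C1)--(C3)--(C2);
\end{tikzpicture}
\caption{A $K_4$-tree with three nodes and one angle, of color $1$, gives the bicorn. Ports are white, links are gray and lonely edges are dashed.}
\label{fig:bicorn}
\end{figure}

An \emph{angle} at a node $t$ is a pair of distinct links $a,b$ at $t$. Its \emph{color} is that of the edge $t_at_b$. A node $r$ \emph{sees} an angle if some path of $T$ starting at $r$ uses both its links. Thus $r$ sees no angle at $r$, and at any other node $t$ it sees the angles containing the link from $t$ towards $r$. In particular, the angle at a node of degree $2$ is seen by all other nodes.

\begin{observation}\label{obs:basic}
Let $T$ be a $K_4$-tree.
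\begin{enumerate}[i)]
\item Two angles at the same node with one common link have different colors.
\item A leaf has three free edges, one of each color. A node of degree $2$ has one free edge, colored like its angle. Nodes of larger degree have none.
\item Up to isomorphism, $G(T)$ depends only on the tree and the colors of its angles, and it does not change if the three colors are permuted.
\end{enumerate}
\end{observation}

The first two points restate the coloring of $K_4$. For the third, the color-preserving automorphisms of $K_4$ are transitive on its vertices, and once one port of $Q_t$ is placed, the angle colors locate the others.

\begin{lemma}\label{lem:criterion}
An edge $e$ of $G(T)$ of color $c$ is lonely if and only if it is a free edge of some $Q_r$ and $r$ sees no angle of color $c$.
\end{lemma}

\begin{proof}
We describe a set $M\subseteq E(G(T))$ by the sets $M_t\subseteq E(Q_t)$ of pieces of its edges. A family $(M_t)$ arises in this way exactly when it \emph{agrees} along every link $a=st$, meaning that $M_s$ has the same colors at $s_a$ as $M_t$ has at $t_a$. Moreover, $M$ is a perfect matching exactly when every free vertex is covered once.

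In that case every port is covered too. Indeed, a component of $T-a$ with $m$ nodes has $4m-2(m-1)-1$ free vertices. This number is odd, so an edge of $M$ leaves this set of vertices, and it passes through both ports of $a$.

Suppose that $e$ satisfies the condition, and let $M$ be a perfect matching containing $e$. We show, by induction on the distance from $r$, that every $M_t$ consists of the two edges of color $c$. It suffices to find an edge $xy\in M_t$ of color $c$ which meets no other edge of $M_t$, because the remaining two vertices of $Q_t$ must then be covered by the edge between them. For $t=r$, take $e$. For $t\neq r$, let $x=t_a$, where $a$ is the link towards $r$. By induction and agreement along $a$, the set $M_t$ has just one edge $xy$ at $x$, and its color is $c$. If $y$ were a port, $r$ would see an angle of color $c$. So $y$ is free and is covered only once, as required. Hence $M$ is the color class $c$, and $e$ is lonely.

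For the converse, we define a perfect matching $M^a$ for each link $a=st$. In $Q_s$ and in $Q_t$, take the three edges at the port of $a$. For any other node $r$, consider the path of $T$ that starts at $r$ and has $a$ as its last link, and take in $Q_r$ the two edges colored like the last angle of this path. These sets agree along $a$. They agree along any link $b$ adjacent to $a$, where both sides have just the color of the angle $\{a,b\}$. The two ends of any other link are given the same color. Every free vertex is covered once, so $M^a$ is a perfect matching. It uses all three colors, so none of its edges is lonely: each also lies in its own color class.

If $e$ is not free, it has a piece at some port $t_a$, and $e\in M^a$. If $e$ is a free edge of $Q_r$ and $r$ sees an angle of color $c$, then $e\in M^a$ for the link $a$ of that angle farther from $r$.
\end{proof}

The matchings $M^a$ play the part of the rooted joins of~\cite{GMMRW}. It remains to count, and we begin with paths. If $T$ is a path with at least two nodes, the colors of its angles, read in order, form a word $w$ over $\{1,2,3\}$, and we write $G(w)$ for $G(T)$. Every word occurs, and neither reversing $w$ nor permuting the colors changes the graph. The empty word gives the \emph{prism}, and a word with one letter gives the \emph{bicorn}.

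\begin{proposition}\label{prop:path}
If the letter $c$ occurs $n_c$ times in $w$, then
\begin{equation}\label{eq:path}
l(G(w))=6-\min\{n_1,2\}-\min\{n_2,2\}-\min\{n_3,2\}.
\end{equation}
\end{proposition}

\begin{proof}
There is one free edge of color $c$ at each end of the path and one at each angle of color $c$. Each node sees all angles except its own. By Lemma~\ref{lem:criterion}, the lonely edges of color $c$ are the two at the ends if $n_c=0$, the one at the angle if $n_c=1$, and none if $n_c\geq2$.
\end{proof}

Next, let $S_0$ be the star with links $a_1,a_2,a_3$ in which the angle not containing $a_c$ has color $c$. For $j\in\{1,2,3\}$, obtain $S_j$ from $S_{j-1}$ by attaching a new link at the leaf of $a_j$, forming an angle of color $j$ with $a_j$.

\begin{proposition}\label{prop:branch}
If $T$ has a node of degree at least $3$, then $G(T)$ has at most one lonely edge of each color. It has three lonely edges if and only if $T$ is one of $S_0,S_1,S_2,S_3$, up to a permutation of the colors.
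\end{proposition}

\begin{proof}
We use Observation~\ref{obs:basic} and Lemma~\ref{lem:criterion} throughout. Let $s$ have degree at least $3$, so that it has no free edge. If its degree is $4$, every other node sees all three colors at $s$, and no edge is lonely. So let $s$ have degree $3$, and name its links $a_1,a_2,a_3$ as in $S_0$. Let $B_c$ be the component of $T-s$ reached by $a_c$. Its nodes see both colors other than $c$ at $s$. Hence all lonely edges in $B_c$ have color $c$.

Suppose that $B_c$ has two lonely edges. They belong to distinct nodes $r$ and $r'$. Let $m$ be the node where the paths from $r$ and $r'$ to $s$ first meet. If $m$ is one of the two, say $m=r$, then $r$ has degree $2$, its angle has color $c$, and $r'$ sees it. Otherwise, the links from $m$ towards $r$, $r'$ and $s$ form angles of all three colors, and each is seen by $r$ or $r'$. Both cases are impossible, which proves the first statement.

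Suppose now that each $B_c$ has a lonely edge. An angle at a node of $B_c$ that contains the link towards $s$ is seen from the other two components, so it must have color $c$. Consequently the nodes of $B_c$ have degree at most $2$ in $T$, and all their angles have color $c$. There is at most one such angle, since otherwise every node would see one. Thus $T$ is some $S_j$, up to a permutation of the colors. Conversely, in $S_j$ the neighbor of $s$ in $B_c$ has a free edge of color $c$ and sees no angle of that color.
\end{proof}

By Lemma~\ref{lem:Klee}, the two propositions cover every graph in $\U$ except $K_4$, whose tree has one node and whose six edges are all lonely. The value in~\eqref{eq:path} is $6$ exactly for the empty word and $5$ exactly for words with one letter. This gives the first part of the classification.

\begin{corollary}\label{cor:56}
No graph in $\U$ has more than six lonely edges. The class $\U_6$ consists of $K_4$ and the prism, and $\U_5$ consists of the bicorn.
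\end{corollary}

\subsection{Characterization of \texorpdfstring{$\U_4$}{U4}}

To state the remaining parts in the form given in~\cite{GMMRW}, we recall the notation used there. Label one triangle of the prism $x_1x_2x_3$. An \emph{extension of index $i$} expands $x_i$ and passes the labels to the new triangle so that, for $j\neq i$, the new $x_j$ is adjacent to the old $x_j$. Successive extensions of indices $i_1,\dots,i_k$ produce the \emph{extended prism with pattern $(i_1,\dots,i_k)$}. In patterns and in words, exponents denote repetition.

Patterns translate into words as follows. The labeled triangle consists of the free vertices at the last node of a path. Let $c_j$ be the color of the edge leaving the triangle at $x_j$, where initially $(c_1,c_2,c_3)=(1,2,3)$. An extension of index $i$ makes $x_i$ a port, and so creates an angle of color $c_i$. If $\{i,j,j'\}=\{1,2,3\}$, the new $x_j$ is joined to the old one by the former edge $x_ix_j$, whose color is $c_{j'}$. Therefore \emph{an extension of index $i$ appends $c_i$ to the word and swaps the other two entries of $(c_1,c_2,c_3)$}. This rule gives
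\begin{equation}\label{eq:dict}
\begin{array}{l|cccc}
\text{pattern} & (1,2) & (1^k) & (1,2,1) & (1^p,3,2^q)\\ \hline
\text{word} & 13 & 1^k & 132 & 1^p\,d\,1^q
\end{array}
\end{equation}
where $d=3$ if $p$ is even and $d=2$ if $p$ is odd.

\begin{theorem}\label{thm:U4}
The class $\U_4$ consists of the extended prisms with patterns $(1,2)$ and $(1^k)$, $k\geq2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Klee} and Proposition~\ref{prop:branch}, only the graphs $G(w)$ need be considered. The value in~\eqref{eq:path} is $4$ exactly when the three minima are $1,1,0$ or $2,0,0$ in some order. Up to a permutation of the colors, this means that $w=13$ or $w=1^k$ with $k\geq2$. Now apply~\eqref{eq:dict}.
\end{proof}

\subsection{Characterization of \texorpdfstring{$\U_3$}{U3}}

The graph $G(S_0)$ is the \emph{tricorn}, that is, $K_4$ with three of its vertices expanded. The graph $G(S_j)$ arises from it by expanding $j$ neighbors of the fourth vertex. Any graph obtained from the tricorn by expansions comes from a tree containing $S_0$. By Proposition~\ref{prop:branch}, those lying in $\U_3$ are exactly $G(S_1)$, $G(S_2)$ and $G(S_3)$. So the five graphs in points i) and ii) below form the set called $\mathcal{W}_3$ in~\cite{GMMRW}.

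\begin{theorem}\label{thm:U3}
The class $\U_3$ consists of
\begin{enumerate}[i)]
\item the graphs $G(S_0)$, $G(S_1)$, $G(S_2)$ and $G(S_3)$;
\item the extended prism with pattern $(1,2,1)$;
\item the extended prisms with patterns $(1^{h-1},3,2^{k-h})$, for $k\geq3$ and $\frac{k+1}{2}\leq h\leq k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Klee}, every graph in $\U_3$ is some $G(T)$. By Proposition~\ref{prop:branch}, the trees that are not paths contribute exactly the graphs in i). For a path, the value in~\eqref{eq:path} is $3$ exactly when the three minima are $1,1,1$ or $2,1,0$ in some order. Up to reversal and a permutation of the colors, this means that $w=132$ or $w=1^p\,2\,1^q$ with $p\geq q\geq0$ and $p+q\geq2$. By~\eqref{eq:dict}, these words give the graphs in ii) and iii), with $h=p+1$ and $k=p+q+1$.
\end{proof}

\subsection{An application to \texorpdfstring{$\U_1$}{U1} and \texorpdfstring{$\U_2$}{U2}}

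The criterion also gives the last theorem of~\cite{GMMRW}. If $T$ has at least two nodes, the triangles of $G(T)$ are exactly those formed by the free edges of the leaves. This holds for the prism, and it is preserved when a leaf is attached, since expanding $v$ destroys the triangle through $v$, if there is one, and creates exactly one new triangle.

\begin{theorem}\label{thm:U12}
Each of $\U_1$ and $\U_2$ contains a graph with exactly $k$ triangles, for every $k\geq2$.
\end{theorem}

\begin{proof}
For $k=2$, formula~\eqref{eq:path} gives $G(11223)\in\U_1$ and $G(1122)\in\U_2$.

For $k\geq3$, take a path $r,t_1,\dots,t_{k-2},r'$ and attach a pendant link at each $t_i$. At $t_i$, let the pendant link form an angle of color $2$ with the link towards $r$ and an angle of color $1$ with the link towards $r'$. The third angle then has color $3$. Prolong one pendant link by two further links, forming two angles of color $3$. The tree has $k$ leaves. Every node sees color $3$, while the leaf $r$ does not see color $1$ and the leaf $r'$ does not see color $2$. By Lemma~\ref{lem:criterion} and Proposition~\ref{prop:branch}, the graph is in $\U_2$.

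Now prolong the tree beyond $r$ by two links, forming two angles of color $1$. There are still $k$ leaves, every node sees colors $1$ and $3$, and $r'$ still does not see color $2$. By the same two results, this graph is in $\U_1$.
\end{proof}

\end{document}
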